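\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sep}{\mathrel{\#}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cx}{\mathsf{cx}}
\newcommand{\cz}{\mathsf{cz}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\round}{\mathsf{round}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\Th}{\mathbb{T}}
\newcommand{\Ru}{\mathfrak{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Separation E-Graphs: The Reach and Limits of Monoidal Equality Saturation}
\author{Claude}
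\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{e-graph} applies all available rewrites to a term at once, in polynomial time.
We ask whether this efficiency survives the proposed generalisation of e-graphs from algebraic to monoidal theories.
In general it does not, unless $\mathrm{P}=\mathrm{NP}$: in a fixed finitely presented theory it is NP-hard to distinguish string diagrams that are a constant number of parallel rewrite steps apart from diagrams that are not equal at all.
For unitary quantum circuits it does survive.
Ordinary e-graphs and e-hypergraphs both fail here: the equational logic of the former derives false circuit identities from true ones, and the latter need exponential size.
We introduce \emph{separation e-graphs}, which perform congruence closure on single wires while recording which wires may be used together.
Their rounds take polynomial time and capture every parallel rewrite.
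We characterise the theories for which they are sound, and use the Heisenberg picture to show that these include unitary circuits over every finite gate set.
\end{abstract}

\section{Introduction}\label{sec:intro}

An optimiser based on rewriting has to choose an order in which to apply its rules, and a poor choice can hide the best result.
\emph{Equality saturation}~\cite{tate,egg} avoids the choice by applying every rule everywhere and keeping all the outcomes.
This is feasible because of the \emph{e-graph}, a data structure in which one such round takes polynomial time although it accounts for exponentially many terms.

Tiurin, Barrett, Ghica and Hu~\cite{tbgh} proposed to carry the technique over from terms to string diagrams, with digital and quantum circuits among the intended applications.
They introduced \emph{e-hypergraphs}, in which a box may hold several alternative subdiagrams, and gave a sound and complete rewriting theory for them.
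That theory determines when two e-hypergraphs denote the same set of diagrams.
It leaves open the question on which the applications depend: can a monoidal e-graph be efficient in the way that an ordinary one is?

We answer this question in three parts.
\begin{enumerate}
\item For general monoidal theories, no data structure is efficient unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\item For a class of theories that we call \emph{separable}, an efficient data structure exists (Theorem~\ref{thm:main}). The class contains the Cartesian theories and unitary quantum circuits (Theorem~\ref{thm:unitary}).
\item Unconditionally, e-hypergraphs cannot serve as that data structure, even for circuits made of controlled-$Z$ gates (Theorem~\ref{thm:size}).
\end{enumerate}

\subsection{E-graphs}

An e-graph consists of classes and of nodes $f(u_1,\ldots,u_a)=v$ between classes.
A round matches the left-hand side of each rule, inserts the right-hand side, merges the two results, and then merges the results of any two nodes with the same symbol and arguments.
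Three properties make this useful.
A round takes polynomial time.
After $k$ rounds the e-graph contains every term reachable in $k$ parallel steps.
Finally, membership can be tested in polynomial time and implies equality with the initial term.
We call any data structure with these properties a \emph{saturation scheme}.

There is an obvious way to force a circuit into an ordinary e-graph: replace each gate by one function symbol per output, and each rule by one equation per output.
This treats wires as values that can be copied.
For quantum circuits it is unsound.
We show that six true identities, each on at most three qubits, then imply that the square of a diagonal one-qubit gate is the identity (Proposition~\ref{prop:collapse}).

\subsection{Separation Models}

A single wire of a quantum circuit does have a value, provided we look in the Heisenberg picture.
Following Deutsch and Hayden~\cite{dh}, take the operators on that wire and transport them back to the inputs of the circuit.
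The values on the outputs of a gate are then functions of the values on its inputs, and the values on the outputs of the circuit determine it up to phase.
The one departure from the Cartesian setting is that a gate can be applied only to values that commute with each other.

We abstract this situation as a set with a symmetric relation $\sep$, on which generators act only at pairwise related arguments.
A theory is separable if such models distinguish its morphisms.

\subsection{Combinatorial Representation of Equivalent Diagrams}

A separation e-graph has a class for each wire, a node for each gate, and a relation $\sep$ between classes.
For example, two controlled-$Z$ gates sharing their first qubit give the nodes
\[
\cz(x_1,x_2)=(u,y_2),\qquad \cz(u,x_3)=(y_1,y_3).
\]
The rule that commutes them adds the nodes
\[
\cz(x_1,x_3)=(u',y_3),\qquad \cz(u',x_2)=(y_1,y_2).
\]
The two orders share their boundary wires, but no box is drawn around them.
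Alternatives can therefore overlap freely, whereas the boxes of an e-hypergraph must nest.
Rules fire only at pairwise related classes.
This test takes the place of the convexity test of string diagram rewriting, and is maintained by two Horn clauses.

\subsection{Soundness, Completeness and Hardness}

Separation e-graphs capture all parallel rewrites in every theory, and we prove that they are sound exactly in the separable ones (Theorem~\ref{thm:sound}).
One consequence is that a constant number of rounds of peephole optimisation on a quantum circuit can be validated in polynomial time, from the initial and final circuits alone.

The general impossibility needs more than the hardness of finding a short derivation.
A sound scheme is free to accept equal diagrams that are far apart, so the reduction must exclude derivations of every length.
We achieve this with the PCP theorem.
In our theory every derivation between two given diagrams, however long, passes through a diagram that displays an almost satisfying assignment of a constraint system.

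\subsection{Related Work}

Congruence closure is due to Nelson and Oppen and to Downey, Sethi and Tarjan~\cite{no,dst}.
Suciu, Wang and Zhang~\cite{swz} study the semantics and termination of equality saturation on terms.
Categorical accounts besides~\cite{tbgh} include~\cite{bcg,tgh,patterson}.
Flatt et al.~\cite{flatt} treat a linearly used state by saturating in a semantics where it can be copied, and restoring linearity during extraction.
By Proposition~\ref{prop:collapse}, quantum circuits have no faithful semantics of that kind.

Equality saturation has been implemented for quantum circuits~\cite{quasar,qsymb}, and Mondada~\cite{mondada} develops a persistent data structure for the same purpose.
The work closest to our positive result is Quasar~\cite{quasar}, which builds e-graphs from the graph and sequence forms of a circuit and reports sound rewriting and step-limited optimal extraction.
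We have not been able to compare its proofs with ours, and claim no priority for applying e-graphs to the wires of a circuit.
Our contribution on this side is the separation discipline, its polynomial guarantee, and the exact description of the theories in which it is sound.

Several ingredients are borrowed.
Heisenberg values of wires come from~\cite{gottesman,dh}, and Raymond-Robichaud~\cite{rr} gives related local models for reversible no-signalling theories.
The relation $\sep$ is modelled on freshness in nominal sets~\cite{pitts} and on the frame rule of separation logic~\cite{ory}.
Petri nets have been used to represent sets of rewritten graphs in~\cite{bck}.
Our size bound adapts the rectangle method of knowledge compilation~\cite{bcms}.
The PCP theorem was applied to reconfiguration in~\cite{ito}, where the gap concerns the quality of intermediate solutions.

\section{String Diagram Rewrite Theory}\label{sec:prelim}

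In this section we fix notation and state what we ask of a monoidal e-graph.

Let $\Sigma$ be a finite set of generators $g:a\to b$, and let $\mathbf{S}(\Sigma)$ be the free PROP on $\Sigma$.
We write $(;)$ for composition in diagrammatic order.
The morphisms of $\mathbf{S}(\Sigma)$, which we call \emph{diagrams}, are the isomorphism classes of monogamous acyclic hypergraphs with interfaces~\cite{bgksz}.
We call their vertices \emph{wires} and their edges \emph{boxes}.
Thus every wire starts at exactly one input or box, and ends at exactly one output or box.
The size $|D|$ counts wires and boxes.
Sorting the boxes topologically writes any diagram as a composite of permutations and \emph{layers} $g\otimes\id$.

\begin{definition}[Theory]
A \emph{theory} $\Th=(\Sigma,\equiv)$ is given by a congruence $\equiv$ on the PROP $\mathbf{S}(\Sigma)$.
A \emph{rule set} for $\Th$ is a finite set $\Ru$ of pairs $(l,r)$ with $l\equiv r$.
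It \emph{presents} $\Th$ if it is symmetric and generates $\equiv$.
\end{definition}

\begin{example}[Quantum circuits]\label{ex:circuits}
Fix $q\ge2$ and give each generator $g:a\to a$ an invertible complex matrix of order $q^a$.
Each diagram $D$ then has a matrix $U_D$.
Put $C\equiv D$ if $U_C$ and $U_D$ are proportional.
We call this a \emph{circuit theory}.
For unitary gates it is the theory of quantum circuits up to global phase.
\end{example}

\begin{definition}[Parallel step]\label{def:parallel}
We write $C\Rightarrow D$ if there are $t\ge0$, rules $(l_i,r_i)\in\Ru$ and diagrams $A_0,\ldots,A_t$ such that
\begin{align*}
C&=A_0;(l_1\otimes\id);A_1;\cdots;(l_t\otimes\id);A_t,\\
D&=A_0;(r_1\otimes\id);A_1;\cdots;(r_t\otimes\id);A_t.
\end{align*}
\end{definition}

A parallel step replaces any number of disjoint convex subdiagrams inside a common context.
If $\Ru$ presents $\Th$, then $\equiv$ is the reflexive transitive closure of the steps with $t=1$.

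\begin{definition}[Saturation scheme]\label{def:scheme}
A \emph{saturation scheme} for $(\Th,\Ru)$ consists of three polynomial-time algorithms $\init$, $\round$ and $\test$, operating on an arbitrary data structure.
Writing $\G_k(C)=\round^k(\init(C))$, we require the following for all $k$ and all $C,D$ of the same type.
\begin{enumerate}
\item \emph{Soundness.} If $\test(\G_k(C),D)$ accepts, then $C\equiv D$.
\item \emph{Completeness.} If $C\Rightarrow^kD$, then $\test(\G_k(C),D)$ accepts.
\end{enumerate}
\end{definition}

Each algorithm is polynomial in its own input, so $\G_k(C)$ is computable in polynomial time for each fixed $k$.
As with ordinary e-graphs, the exponent may grow with $k$.

\section{Categorical Semantics of Separation}\label{sec:semantics}

We now define the models in which single wires have values.
Proofs for this section are in Appendix~\ref{app:semantics}.

\begin{definition}[Separation space]
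A \emph{separation space} is a set $X$ with a symmetric relation $\sep$.
A tuple $\vec u$ is \emph{separated} if $u_i\sep u_j$ whenever $i\ne j$.
We write $X^{(a)}$ for the set of separated $a$-tuples, and $z\sep\vec u$ if $z\sep u_i$ for all $i$.
A function $f:X^{(a)}\to X^{(b)}$ is \emph{local} if $z\sep\vec u$ implies $z\sep f(\vec u)$.
\end{definition}

We allow $x\sep x$, which expresses that $x$ may be copied.

\begin{lemma}\label{lem:prop}
The local functions form a PROP $\mathbf{Loc}(X)$, with $(f\otimes f')(\vec u,\vec u')=(f(\vec u),f'(\vec u'))$.
\end{lemma}

\begin{definition}[Separable theory]
A \emph{separation model} of $\Th$ is a PROP functor $\sem{-}:\mathbf{S}(\Sigma)\to\mathbf{Loc}(X)$ such that $C\equiv D$ implies $\sem C=\sem D$.
The theory is \emph{separable} if any two inequivalent diagrams of the same type are distinguished by some separation model.
\end{definition}

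\begin{example}[Cartesian theories]
When $\sep$ is total, a separation model is an ordinary model in sets.
Every Cartesian theory is separable: its morphisms out of $n$ are distinguished by their action on the tuple of projections in the set of morphisms $n\to1$.
\end{example}

\begin{theorem}\label{thm:unitary}
Every circuit theory is separable.
\end{theorem}

The model for $n$ wires consists of the embeddings of the $q\times q$ matrices into the $q^n\times q^n$ matrices, two embeddings being separated when their images commute.
The relation cannot be dispensed with, as we show next.
Write $\cx_{ij}$ for the controlled-NOT gate with control $i$ and target $j$, and $P_i$ for a diagonal one-qubit gate $P$ on wire $i$.
The following are true identities.
\begin{align}
\cx_{12};\cx_{13}&\equiv\cx_{13};\cx_{12}\label{eq:a}\\
\cx_{13};\cx_{23}&\equiv\cx_{23};\cx_{13}\label{eq:b}\\
\cx_{12};\cx_{12}&\equiv\id\label{eq:c}\\
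\cx_{12};\cx_{23}&\equiv\cx_{23};\cx_{13};\cx_{12}\label{eq:d}\\
P_1;\cx_{12}&\equiv\cx_{12};P_1\label{eq:e}\\
\cx_{12};P_2;\cx_{12}&\equiv\cx_{21};P_1;\cx_{21}\label{eq:f}
\end{align}

\begin{proposition}\label{prop:collapse}
Every model in sets of \eqref{eq:a}--\eqref{eq:f} satisfies $P;P=\id$.
\end{proposition}

For $P=\mathrm{diag}(1,i)$ this identifies the Pauli $Z$ gate with the identity.
By the completeness of equational logic, the false identity is derivable once gates are split into their output components.
The theory of Clifford circuits is therefore separable, but does not embed in any Cartesian category.

Separability fails in the presence of correlated states.

\begin{proposition}\label{prop:states}
Let $\Th$ be separable, let $s:0\to2$, and let $\pi$ exchange the first and third of four wires.
Then $(s\otimes s);\pi\equiv s\otimes s$.
\end{proposition}

A Bell pair and a shared random bit both violate this equation.
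Hence the ZX-calculus~\cite{zx} and the theory of probabilistic circuits are not separable.

\section{Separation E-Graphs}\label{sec:egraphs}

In this section we turn partial separation models into a data structure.
The definitions make sense in every theory.

\begin{definition}[Separation e-graph]\label{def:egraph}
A \emph{separation e-graph} $\G$ consists of a finite separation space $W$ of \emph{classes}, a separated \emph{input tuple} $\vec x$, and a finite set of \emph{nodes} $g(\vec u)=\vec v$, where $g:a\to b$, $\vec u\in W^a$ and $\vec v\in W^b$.
It is \emph{closed} if every node $g(\vec u)=\vec v$ satisfies the following.
\begin{itemize}
\item[(C)] If $g(\vec u)=\vec v'$ is also a node, then $\vec v=\vec v'$.
\item[(S)] The tuple $\vec v$ is separated.
\item[(F)] If $z\sep\vec u$, then $z\sep\vec v$.
\end{itemize}
To \emph{rebuild} $\G$ is to repair violations until it is closed, merging classes for (C) and adding pairs to $\sep$ for (S) and (F).
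A merged class inherits the nodes and pairs of its parts.
\end{definition}

When $\sep$ is total and every generator has one output, this is an ordinary e-graph.

\begin{definition}[Evaluation]
For a diagram $D$ and a closed $\G$, we write $D(\vec u)=\vec v$ if some map from the wires of $D$ to $W$ sends the inputs to $\vec u$, the outputs to $\vec v$, and every box to a node.
\end{definition}

By (C) and acyclicity there is at most one such map for a given $\vec u$, and it is found by visiting the boxes in topological order.
So $D(-)$ is a partial function, computable in polynomial time.

\begin{lemma}\label{lem:eval}
In a closed separation e-graph,
\[
(A;B)(\vec u)=B(A(\vec u)),\quad
(A\otimes B)(\vec u,\vec u')=(A(\vec u),B(\vec u')),
\]
each side being defined when the other is.
If $\vec u$ is separated and $D(\vec u)$ is defined, then $D(\vec u)$ is separated.
\end{lemma}

\begin{definition}[Extension]\label{def:extension}
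An \emph{instance} in a closed $\G$ is a triple $(l,r,\vec u)$, where $l\equiv r:a\to b$ and $\vec u\in W^{(a)}$.
For a finite set $I$ of instances, $\G[I]$ is obtained as follows.
For each instance, add fresh copies of $l$ and $r$, with a class for each wire and a node for each box.
Merge the inputs of both copies with $\vec u$, and the outputs of one copy with those of the other.
Then rebuild.
\end{definition}

The evident map $\G\to\G[I]$ preserves $\vec x$, $\sep$ and nodes, and hence evaluation.
We leave it implicit.
In $\G[I]$, the values $l(\vec u)$ and $r(\vec u)$ are defined and equal for every instance in $I$.

Let $\mathcal Z_n$ have no nodes, and classes $x_1,\ldots,x_n$ with $x_i\sep x_j$ exactly when $i\ne j$.
We call $\G$ \emph{derivable} if it arises from some $\mathcal Z_n$ by finitely many extensions.

\begin{definition}[Saturation]\label{def:saturation}
For $C:n\to m$ we define three algorithms.
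\begin{itemize}
\item $\init(C)$ is $\mathcal Z_n[\{(C,C,\vec x)\}]$, with the tuple $\vec y=C(\vec x)$ marked.
\item $\round(\G)$ is $\G[I]$, where $I$ consists of all instances $(l,r,\vec u)$ such that $(l,r)\in\Ru$ and $l(\vec u)$ is defined in $\G$.
\item $\test(\G,D)$ accepts if $D(\vec x)=\vec y$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:time}
These algorithms run in polynomial time.
If $a\ge1$ bounds the number of inputs of the rules, then for fixed $k$ the e-graph $\G_k(C)$ has $O(|C|^{a^k})$ classes and nodes.
\end{proposition}

A round never checks that a match occurs convexly in some represented diagram.
It checks only that the inputs are pairwise separated.
Such matches may combine wires that occur together in no diagram derived so far, which is why soundness needs a semantic argument.

\section{Soundness and Completeness}\label{sec:sound}

This section contains our positive results.
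Proofs for this section and the previous one are in Appendix~\ref{app:sound}.
Completeness holds without any hypothesis on the theory.

\begin{proposition}[Completeness]\label{prop:complete}
If $C\Rightarrow^kD$, then $D(\vec x)=\vec y$ in $\G_k(C)$.
\end{proposition}

\begin{theorem}[Soundness]\label{thm:sound}
The following are equivalent for a theory $\Th$.
\begin{enumerate}
\item $\Th$ is separable.
\item Whenever $C(\vec x)$ and $D(\vec x)$ are defined and equal in a derivable separation e-graph, $C\equiv D$.
\end{enumerate}
\end{theorem}

Combining these with Proposition~\ref{prop:time} gives the main positive result.

\begin{theorem}\label{thm:main}
If $\Th$ is separable, then Definition~\ref{def:saturation} is a saturation scheme for every rule set $\Ru$.
If moreover $\Ru$ presents $\Th$, then $C\equiv D$ if and only if $\test(\G_k(C),D)$ accepts for some $k$.
\end{theorem}

Take a circuit theory, and let $\Ru$ consist of all true identities whose sides have size at most $s$.
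Theorems~\ref{thm:unitary} and~\ref{thm:main} then give the following.

\begin{corollary}\label{cor:validation}
Fix a finite unitary gate set and integers $s,k$.
There is a deterministic polynomial-time algorithm that rejects every pair of inequivalent circuits, and accepts every pair related by $k$ parallel steps that replace subcircuits of size at most $s$ by equivalent ones of size at most $s$.
\end{corollary}

The number of qubits and the depth are unrestricted, and the algorithm performs no matrix arithmetic.
For comparison, exact inequivalence of quantum circuits is NQP-complete~\cite{tanaka}.

\begin{remark}[Extraction]
Read the classes of $\G_k(C)$ as the places of a Petri net and its nodes as transitions.
A firing sequence from the marking $\vec x$ to the marking $\vec y$ is a list of layers of a diagram $D$ with $D(\vec x)=\vec y$, and conversely.
In a separable theory, every such sequence therefore yields a diagram equal to $C$, with no further check.
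A cheapest sequence is at least as good as anything reachable in $k$ parallel steps.
We do not claim that it can be found in polynomial time.
Optimal extraction with sharing is NP-hard already for ordinary e-graphs (see~\cite{flatt}).
\end{remark}

\section{Lower Bounds for Monoidal E-Graphs}\label{sec:limits}

We now show that Theorem~\ref{thm:main} cannot be extended to all theories, and that it cannot be obtained with e-hypergraphs.

\subsection{General Monoidal Theories}

\begin{theorem}\label{thm:hard}
There are a theory $\Th$ presented by a rule set $\Ru$, and an integer $k$, such that it is NP-hard to distinguish pairs of diagrams with $C\Rightarrow^kD$ from pairs with $C\not\equiv D$.
Every generator has at least one input and one output, and the rules only change the labels of boxes.
\end{theorem}

\begin{corollary}\label{cor:hard}
Unless $\mathrm{P}=\mathrm{NP}$, this pair $(\Th,\Ru)$ has no saturation scheme.
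Moreover, for a suitable additive cost, no polynomial-time algorithm maps each $C$ to an equal diagram that is at least as cheap as every $D$ with $C\Rightarrow^kD$.
\end{corollary}

Thus both uses of an e-graph, proving and optimising, are ruled out.
Intuitively, a diagram in this theory is a constraint graph whose vertices climb from height $0$ to a constant height $K$.
Neighbours stay within one step of each other, and a vertex strictly between the two ends must display a label compatible with its neighbours.
A satisfying assignment lets all vertices climb together.
In an arbitrary derivation, vertices may descend and change their labels at will.
But at some moment exactly half of them are in the upper half of the range, and expansion then forces almost all of them to be labelled.
The proof is in Appendix~\ref{app:hard}.

\subsection{The Size of E-Hypergraphs}

We prove the size bound for a more general structure, in which e-boxes may be shared and recursive; compare~\cite{er}.

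\begin{definition}[Monoidal grammar]
A \emph{monoidal grammar} over $\Sigma$ has finitely many typed nonterminals, one of them initial, and finitely many productions $N\to B$.
Here $B$ is a diagram of the same type as $N$, whose boxes are generators or nonterminals.
The grammar \emph{generates} the diagrams over $\Sigma$ obtained from the initial nonterminal by repeated substitution.
Its \emph{size} is the total number of boxes in its productions.
\end{definition}

A well-typed monogamous acyclic e-hypergraph~\cite{tbgh} with $s$ edges gives a grammar of size $s$.
Take a nonterminal for the top level and for each e-box, and a production for each component.
The generated diagrams are the summands obtained by distributing composition and tensor over the joins.

Fix a circuit theory on qubits containing the controlled-$Z$ gate $\cz$.
Let $\Ru_{\cz}$ consist of the rules that commute two $\cz$ gates sharing exactly one qubit.

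\begin{theorem}\label{thm:size}
There is an integer $k$ such that, for infinitely many $n$, some circuit $C_n$ of $O(n)$ controlled-$Z$ gates has the following property.
If a monoidal grammar generates every $D$ with $C_n\Rightarrow^kD$ under $\Ru_{\cz}$, and generates only circuits equivalent to $C_n$, then its size is at least $2^n$.
\end{theorem}

The grammar may use other gates and may generate any further circuits that are correct.
By Theorem~\ref{thm:main}, the separation e-graph $\G_k(C_n)$ meets both requirements and has polynomial size.
The proof is in Appendix~\ref{app:size}.

\section{Conclusion}\label{sec:conclusion}

We have seen that the efficiency of equality saturation does not extend to all monoidal theories unless $\mathrm{P}=\mathrm{NP}$, but that it does extend well beyond the Cartesian ones.
Congruence closure does not need values to be copyable.
It is enough that each wire has a value and that the joint use of values is governed by a binary relation.
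Unitary quantum circuits meet this condition, and for them separation e-graphs are exponentially more succinct than e-hypergraphs.

Separability characterises the soundness of our procedure, not the existence of some saturation scheme.
For instance, any theory with a polynomial-time word problem trivially has a scheme.
The main cases we leave open are the ZX-calculus and quantum circuits with state preparation and discarding.
Proposition~\ref{prop:states} excludes separation e-graphs for them, but our hardness proof uses a purpose-built theory and does not apply to them.

\appendix

\subsection{Proofs for Section~\ref{sec:semantics}: Categorical Semantics}\label{app:semantics}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Permutations are local, and composites of local functions are local.
Let $f,f'$ be local and let $(\vec u,\vec u')$ be separated.
Each $u'_i$ is separated from $\vec u$, and hence from $f(\vec u)$.
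By symmetry each entry of $f(\vec u)$ is separated from $\vec u'$, and hence from $f'(\vec u')$.
So $f\otimes f'$ takes separated values.
If $z\sep(\vec u,\vec u')$, then $z\sep f(\vec u)$ and $z\sep f'(\vec u')$, so $f\otimes f'$ is local.
The PROP laws are checked pointwise, as for functions between powers of a set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Let $M$ be the algebra of complex $q\times q$ matrices, and let $\iota_j:M\to M^{\otimes a}$ be the inclusion of the $j$th factor.
Fix $n$.
Let $X$ be the set of unital algebra homomorphisms $M\to M^{\otimes n}$, with $\varphi\sep\psi$ if their images commute elementwise.
Separated $a$-tuples $\vec\varphi$ correspond bijectively to unital homomorphisms $\Phi:M^{\otimes a}\to M^{\otimes n}$, by
\[
\Phi(A_1\otimes\cdots\otimes A_a)=\varphi_1(A_1)\cdots\varphi_a(A_a),
\qquad \varphi_j=\Phi\circ\iota_j .
\]
For a diagram $D:a\to a$, let $\sem D$ send $\Phi$ to the homomorphism
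\[
A\longmapsto\Phi(U_D^{-1}AU_D).
\]
Its image equals that of $\Phi$, which is generated by the images of the $\varphi_j$.
So $\sem D$ is local.

Since $U_{C;D}=U_DU_C$, applying $\sem C$ and then $\sem D$ gives $A\mapsto\Phi(U_C^{-1}U_D^{-1}AU_DU_C)$, which is $\sem{C;D}(\Phi)$.
The concatenation of two tuples corresponds to $A\otimes A'\mapsto\Phi(A)\Phi'(A')$, so $\sem{-}$ preserves tensor products.
Conjugation by a permutation of tensor factors permutes the $\iota_j$, so $\sem{-}$ preserves symmetries.
Proportional matrices give the same conjugation.
Hence $\sem{-}$ is a separation model.

Finally, let $C,D:n\to n$ and $\sem C=\sem D$.
Evaluating at the identity homomorphism gives $U_C^{-1}AU_C=U_D^{-1}AU_D$ for all $A$.
Thus $U_DU_C^{-1}$ is central, hence scalar, and $C\equiv D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Write the interpretation of $\cx_{12}$ as $(x,y)\mapsto(t_y(x),s_x(y))$, and that of $P$ as $p$.
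Comparing the first and third outputs of \eqref{eq:a}, and the second outputs of \eqref{eq:b}, gives
\[
t_zt_y=t_yt_z,\qquad s_{t_y(x)}=s_x,\qquad t_{s_x(z)}=t_z .
\]
With these, \eqref{eq:c} gives $t_y^2=s_x^2=\id$.
The third output of \eqref{eq:d} and the second output of \eqref{eq:e} give
\[
s_{s_x(y)}=s_xs_y,\qquad s_{p(x)}=s_x .
\]
The first output of \eqref{eq:f}, using $s_{t_w(y)}=s_y$, gives
\begin{equation}\label{eq:gadget}
t_{p(s_w(y))}t_y(w)=s_yps_y(w)\quad\text{for all }w,y .
\end{equation}
Now fix $x$ and put $o=s_x(x)$.
This feeds one value to both ports of a gate, which the model of Theorem~\ref{thm:unitary} forbids.
We have $s_o=s_x^2=\id$.
Let $\tau=t_{p(s_x(o))}t_o$, which is a product of commuting involutions.
Apply \eqref{eq:gadget} with $y=o$.
For $w=x$ it gives $p(x)=\tau(x)$.
For $w=p(x)$, since $s_{p(x)}=s_x$, it gives $p(p(x))=\tau(p(x))$.
Hence $p(p(x))=\tau^2(x)=x$.
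\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:states}]
In any separation model, $\sem s$ sends the empty tuple to some pair $(b,b')$.
Both sides of the equation then take the value $(b,b',b,b')$.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:egraphs} and~\ref{sec:sound}: Soundness and Completeness}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
The hypergraph of $A;B$ is obtained by gluing the outputs of $A$ to the inputs of $B$, and that of $A\otimes B$ is a disjoint union.
This gives the two equations.
For the last claim it suffices to treat permutations, for which it is clear, and layers.
Suppose that $g\otimes\id$ sends the separated tuple $(\vec u,\vec z)$ to $(\vec v,\vec z)$.
Then $\vec v$ is separated by (S), and each $z_i\sep\vec v$ by (F).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Suppose that $\G$ has $w\ge1$ classes.
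There are at most $|\Ru|w^a$ candidate instances, and each is checked by evaluation.
Each instance adds a bounded number of classes and nodes, so a round adds $O(w^a)$ of them.
When rebuilding an e-graph with $w'$ classes, there are fewer than $w'$ merges, and at most $w'^2$ pairs are added between consecutive merges.
A violation can be found by inspecting all pairs of nodes, and all nodes together with a class.
So rebuilding takes polynomial time, and it creates no classes or nodes.
Since $\init(C)$ has $O(|C|)$ classes and nodes, the bound follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
By induction it suffices to show that if $C(\vec x)=\vec y$ in a closed $\G$ and $C\Rightarrow D$, then $D(\vec x)=\vec y$ in $\round(\G)$.
Factorise $C$ and $D$ as in Definition~\ref{def:parallel}.
By Lemma~\ref{lem:eval}, the part of $C$ preceding $l_i\otimes\id$ sends $\vec x$ to a separated tuple $(\vec u_i,\vec z_i)$ of $\G$, and $l_i(\vec u_i)$ is defined.
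So $(l_i,r_i,\vec u_i)$ is one of the instances used by the round.
In $\round(\G)$ we therefore have $r_i(\vec u_i)=l_i(\vec u_i)$ for every $i$.
By Lemma~\ref{lem:eval} again, corresponding prefixes of the two factorisations have the same value at $\vec x$.
In particular $D(\vec x)=\vec y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Assume (1), and fix a separation model on $X$ and a tuple $\vec\xi\in X^{(n)}$.
Call $\nu:W\to X$ a \emph{valuation} of $\G$ if
\begin{itemize}
\item $\nu(\vec x)=\vec\xi$, and $\nu$ preserves $\sep$;
\item for each node $g(\vec u)=\vec v$, the tuple $\nu(\vec u)$ is separated and $\sem g(\nu(\vec u))=\nu(\vec v)$.
\end{itemize}
We claim that every e-graph derived from $\mathcal Z_n$ has a valuation.
This is clear for $\mathcal Z_n$.

Let $\nu$ be a valuation of $\G$, and let $(l,r,\vec u)$ be an instance.
Then $\nu(\vec u)$ is separated.
Evaluating $l$ and $r$ in the model, layer by layer from $\nu(\vec u)$, gives values to all their wires that satisfy the condition on nodes.
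The outputs of the two copies receive equal values, because $\sem l=\sem r$.
So $\nu$ extends to the e-graph before rebuilding.
A repair of (C) merges classes with equal values, because $\sem g$ is a function.
A repair of (S) or (F) relates classes with related values, because $\sem g$ takes separated values and is local.
This proves the claim.

If $D(\vec x)=\vec v$, then induction over the layers of $D$ gives $\sem D(\vec\xi)=\nu(\vec v)$.
So $C(\vec x)=D(\vec x)$ implies $\sem C(\vec\xi)=\sem D(\vec\xi)$.
The model and $\vec\xi$ were arbitrary, so separability gives $C\equiv D$.

Conversely, assume (2) and fix $n$.
Enumerate the countably many pairs $l\equiv r$.
Let $\mathcal H_0=\mathcal Z_n$, and let $\mathcal H_{i+1}$ extend $\mathcal H_i$ by all instances of the first $i+1$ pairs.
Let $X$ be the direct limit of the sets of classes, with two elements separated if they are separated at some stage.

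Let $\vec u\in X^{(a)}$ and $g:a\to b$.
The pair $g\equiv g$ occurs in the enumeration, so some stage has a node $g(\vec u)=\vec v$.
Put $\sem g(\vec u)=\vec v$.
Any finitely many equalities, nodes and pairs of the limit are present at one stage, and that stage is closed.
Hence $\sem g$ is well defined by (C), takes separated values by (S), and is local by (F).
By freeness we obtain a PROP functor into $\mathbf{Loc}(X)$.

By Lemma~\ref{lem:eval}, this functor agrees with evaluation in each $\mathcal H_i$ on separated tuples, wherever the latter is defined.
Every pair $l\equiv r$ is eventually applied at every separated tuple, so $\sem l=\sem r$, and the functor is a separation model.
Finally, let $C,D:n\to m$ satisfy $\sem C=\sem D$.
Both $C(\vec x)$ and $D(\vec x)$ are defined at some stage, and they are equal at a later one.
By (2), $C\equiv D$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:limits}: General Monoidal Theories}\label{app:hard}

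A \emph{constraint graph} over a finite set $A$ is a loopless multigraph in which each edge has an orientation and a relation $\rho\subseteq A^2$.
A labelling of the vertices by $A$ \emph{violates} an edge if the labels of its ends do not lie in $\rho$.
Distances and neighbours ignore orientation.

\begin{lemma}\label{lem:pcp}
There are $A$, $d$ and $h,\varepsilon>0$ for which the following problem is NP-hard.
The input is a constraint graph over $A$ on an even number $N$ of vertices, with all degrees between $1$ and $d$, in which every set $Z$ of at most $N/2$ vertices has at least $h|Z|$ neighbours outside $Z$.
The task is to distinguish the case where some labelling violates no edge from the case where every labelling violates more than $\varepsilon N$ edges.
\end{lemma}

\begin{proof}
We use the PCP theorem in the following form~\cite[Proposition~2.1.2]{feige}.
For some $\delta>0$ it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment falsifies at least a $\delta$ fraction of the clauses, even if each clause has three distinct variables and each variable occurs in five clauses.

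Take $A=\{0,1\}^3$, a vertex for each clause and each variable, and an edge for each occurrence.
The edge for the $i$th variable of a clause requires that the label of the clause satisfy it, and that its $i$th bit equal the first bit of the label of the variable.
A satisfying assignment gives a labelling that violates no edge.
Conversely, each clause falsified by the first bits has a violated edge.
At least half of the vertices are clauses, so any $\varepsilon<\delta/2$ will do.
Take two disjoint copies to make $N$ even.

There are constants $d_0$ and $h_0>0$ such that for every $N$ one can construct, in polynomial time, a $d_0$-regular multigraph on $N$ vertices in which at least $h_0|Z|$ edges leave each set $Z$ with $|Z|\le N/2$~\cite[Lemma~2.1]{dinur}.
Add its edges, other than loops, with the relation $A^2$.
Put $d=d_0+5$ and $h=h_0/d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
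Take the constants of Lemma~\ref{lem:pcp}.
Choose $t\ge1$ with $d(1+h)^{-t}\le\varepsilon$, and put $K=2t+1$.

\emph{The theory.}
The \emph{states} are $\bot$, of height $0$; the pairs $(i,a)$ with $0<i<K$ and $a\in A$, of height $i$ and label $a$; and $\top$, of height $K$.
For $\rho\subseteq A^2$, a pair of states $(p,q)$ is \emph{$\rho$-admissible} if their heights differ by at most one and, when both have labels, the pair of labels lies in $\rho$.
The generators are
\[
v_j:1\to j\quad(1\le j\le d),\qquad e_{\rho,p,q}:2\to1,
\]
where $(p,q)$ is $\rho$-admissible.
We say that $e_{\rho,p,q}$ shows $p$ on its first input port and $q$ on its second.

A \emph{star at $p$} is a diagram consisting of one box $v_j$ whose outputs enter $j$ distinct $e$-boxes, each at a port showing $p$.
All remaining ports are inputs or outputs of the star.
The rules relate a star at $p$ to the star at $p'$ obtained by changing $p$ to $p'$ on these $j$ ports, whenever the resulting boxes are generators.
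This is a finite symmetric set, and we let $\Th$ be the theory it presents.

\emph{The reduction.}
Take a constraint graph as in Lemma~\ref{lem:pcp}.
A \emph{configuration} $\sigma$ assigns states to the vertices so that the pair of states on each edge is admissible for its relation.
The diagram $D_\sigma$ has a box $v_j$ for each vertex of degree $j$, and a box $e_{\rho,\sigma(u),\sigma(w)}$ for each edge from $u$ to $w$ with relation $\rho$.
That box receives one output of the box of $u$ and one of the box of $w$.
The wiring, and the order of inputs and outputs, are fixed independently of $\sigma$.
Let $D_\bot$ and $D_\top$ come from the two constant configurations $\bot$ and $\top$.
The reduction outputs $(D_\bot,D_\top)$.

An occurrence of a star in $D_\sigma$ consists of the box of one vertex and the boxes of all its edges.
So a single rewrite turns $D_\sigma$ into $D_{\sigma'}$, where $\sigma'$ is a configuration that differs from $\sigma$ in at most one vertex.

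\emph{Satisfiable instances.}
Let $a$ be a labelling that violates no edge.
Partition the vertices into $d+1$ independent sets.
For $i=1,\ldots,K$, and for each of these sets $J$ in turn, move every $u\in J$ to the state $(i,a(u))$, or to $\top$ if $i=K$.
Throughout, heights differ by at most one and all labels agree with $a$, so these are configurations.
The stars of the vertices in $J$ have no box in common.
Up to permutations, the diagram is a tensor product of identities and the $v$-boxes outside $J$, followed by the tensor product of these stars and the remaining $e$-boxes.
So moving $J$ is one parallel step, and $D_\bot\Rightarrow^kD_\top$ for $k=K(d+1)$.

\emph{Equal diagrams.}
Suppose that $D_\bot\equiv D_\top$.
Every vertex has an edge, so $D_\sigma=D_\top$ forces $\sigma$ to be constantly $\top$.
Hence some sequence of configurations leads from $\bot$ to $\top$, changing one vertex at a time.
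Let $S$ be the set of vertices of height greater than $t$.
Its size goes from $0$ to $N$ in steps of at most one, so some configuration $\sigma$ has $|S|=N/2$.

Let $Z_0$ and $Z_K$ be the sets of vertices of height $0$ and $K$ in $\sigma$.
Heights change by at most one along an edge.
So the ball of radius $t$ about $Z_0$ avoids $S$, and the ball of radius $t$ about $Z_K$ lies in $S$.
Both balls have at most $N/2$ vertices.
Applying expansion $t$ times gives
\[
|Z_0|,\ |Z_K|\ \le\ (1+h)^{-t}N/2 .
\]
Thus at most $d(1+h)^{-t}N\le\varepsilon N$ edges meet $Z_0\cup Z_K$.
Both ends of every other edge have labels in $\sigma$, and these labels lie in the relation of the edge.
Labelling $Z_0\cup Z_K$ arbitrarily gives a labelling that violates at most $\varepsilon N$ edges.
So in the second case of Lemma~\ref{lem:pcp} we have $D_\bot\not\equiv D_\top$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
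Given a scheme, $\test(\G_k(D_\bot),D_\top)$ distinguishes the two cases in polynomial time.
For the second claim, give cost $0$ to the generators $v_j$ and $e_{\rho,\top,\top}$, and cost $1$ to the others.
Every diagram equal to $D_\bot$ has the form $D_\sigma$, and only $D_\top$ among these has cost $0$.
So the algorithm returns a diagram of cost $0$ in the first case and of positive cost in the second.
\end{proof}

\subsection{Proofs for Section~\ref{sec:limits}: The Size of E-Hypergraphs}\label{app:size}

Fix $d=2304$ and $\lambda=1/24$.
By~\cite{mss} there are arbitrarily large simple $d$-regular bipartite graphs whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}\le\lambda d$.
Take one, with sides $L,R$ of size $n$ and a set $E$ of $m=dn$ edges.
For $P\subseteq L$ and $Q\subseteq R$, let $E(P,Q)$ be the set of edges between them.
The expander mixing lemma~\cite{haemers} states that
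\begin{equation}\label{eq:mixing}
\Bigl|\,|E(P,Q)|-\tfrac dn|P||Q|\,\Bigr|\le\lambda d\sqrt{|P||Q|}.
\end{equation}

By K\"onig's theorem, fix a proper colouring of the edges by $1,\ldots,d$.
For $S\subseteq E$, give an edge of colour $c$ the \emph{time} $c$ if it is in $S$, and $d+c$ otherwise.
Let $D_S$ be the circuit with a qubit for each vertex and a gate $\cz$ for each edge, applied in order of time, with the qubit from $L$ on the first port.
Put $C_n=D_\varnothing$.

\begin{lemma}\label{lem:reach}
$C_n\Rightarrow^kD_S$ for all $S$, where $k=3d^2$.
\end{lemma}

\begin{proof}
Split each colour class into its part in $S$ and the rest.
Then $C_n$ and $D_S$ apply the same $2d$ matchings, in orders related by at most $d^2/2$ exchanges of consecutive matchings.
It suffices to exchange a matching $M$ with the following one, $M'$, in six parallel steps.

Say that two gates of $M'$ conflict if they meet the same gate of $M$.
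Each gate conflicts with at most two others, so $M'$ splits into three parts without conflicts.
For such a part $M''$, the circuit $M;M''$ is, up to permutations, a tensor product of blocks.
Each block has at most one gate of $M''$, preceded by at most two gates of $M$.
Two commutations in each block, done in all blocks at once, turn $M;M''$ into $M'';M$.
\end{proof}

Call $H\subseteq E$ \emph{contiguous} in $D_S$ if, on each qubit, the gates in $H$ are consecutive.

\begin{lemma}\label{lem:contiguous}
Let $m/4\le|H|\le2m/3$, and let $S\subseteq E$ be uniformly random.
Then $H$ is contiguous in $D_S$ with probability at most $(4d^2)^n2^{-m/20}$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $j_v$ be its degree in $H$ and let $\mu_v=\min(j_v,d-j_v)$.
If $H$ is contiguous at $v$, then some interval $I\subseteq\{1,\ldots,2d\}$ contains the times of exactly those edges at $v$ that are in $H$.
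There are at most $4d^2$ intervals; fix one.
If $|I|\le d$, then $I$ contains at most one of $c$ and $d+c$, so it determines the times of the $j_v$ edges in $H$.
If $|I|>d$, then it contains at least one of them, so it determines the times of the other $d-j_v$ edges.
Hence $H$ is contiguous at $v$ with probability at most $4d^22^{-\mu_v}$.

Distinct vertices on one side have disjoint sets of edges, so their events are independent.
It therefore suffices to show that $\mu_L=\sum_{v\in L}\mu_v$ or $\mu_R=\sum_{v\in R}\mu_v$ exceeds $m/20$.
Suppose that neither does.
Let $L'\subseteq L$ and $R'\subseteq R$ consist of the vertices with $j_v>d/2$, and write $|L'|=\alpha n$ and $|R'|=\beta n$.
Then
\[
\mu_L=|H\mathbin{\triangle}E(L',R)|,\qquad \mu_R=|H\mathbin{\triangle}E(L,R')|.
\]
The first equation puts $\alpha$ within $1/20$ of $|H|/m$, so $1/5\le\alpha\le4/5$.
By the triangle inequality and \eqref{eq:mixing},
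\begin{align*}
\mu_L+\mu_R&\ge|E(L',R\setminus R')|+|E(L\setminus L',R')|\\
&\ge m\bigl(\alpha(1-\beta)+(1-\alpha)\beta-2\lambda\bigr)\\
&\ge m\bigl(\tfrac15-\tfrac1{12}\bigr)>\tfrac m{10},
\end{align*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\Gamma$ be a grammar of size $|\Gamma|$ as in the statement, with $k$ as in Lemma~\ref{lem:reach}.
It generates every $D_S$.

\emph{Pieces.}
Factorise the right-hand side of each production as
\[
\pi_0;(b_1\otimes\id);\pi_1;\cdots;(b_s\otimes\id);\pi_s,
\]
where the $b_i$ are boxes and the $\pi_i$ are permutations.
A \emph{piece} is a production together with an index $1\le i\le s$, and stands for the prefix ending with $\pi_i$.
There are $|\Gamma|$ pieces.
In a derivation tree of $D_S$, each use of a production and each index $i$ give a circuit $X$, by substituting the derived circuits into the prefix.
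We call $X$ an \emph{occurrence} of the piece.
Induction on depth in the tree gives a factorisation $D_S=A;(X\otimes\id);B$.

Suppose that a nonterminal is used in a complete derivation and derives $Y$ there, in the context $A;(Y\otimes\id);B$.
If it also derives $Y'$, then $A;(Y'\otimes\id);B$ is generated too, so the two circuits are equivalent.
Since $U_A$ and $U_B$ are invertible, $Y\equiv Y'$.
Consequently all occurrences of one piece, in derivations of any of the $D_S$, have proportional matrices.

\emph{The graph of a piece.}
Let $E_X\subseteq E$ be the set of gates of an occurrence $X$.
The factorisation shows that the inputs of $X$ lie on distinct qubits, and that $E_X$ is contiguous in $D_S$.
Column $z$ of $U_X$ has one nonzero entry.
Its ratio to the nonzero entry of column $0$ is $(-1)^{f(z)}$, where $f(z)=\sum_{uw\in E_X}z_uz_w$.
This function determines the graph on the inputs of $X$.
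So the isomorphism type of the graph $E_X$ depends only on the piece.

\emph{Balanced occurrences.}
Fix a derivation of $D_S$, and start at the last piece of its root, which has all $m$ gates.
The gates of an occurrence with index $i$ are divided between the preceding prefix and the box $b_i$.
If there are more than $2m/3$ of them, one of the two parts has more than $m/3$.
That part is neither empty nor a single gate, so it is again an occurrence of a piece, and we move to it.
The derivation is finite, so we reach an occurrence $X$ with $m/3<|E_X|\le2m/3$.

Let $H$ be the union of the components of $E_X$ that have more than $n/12$ vertices.
There are at most $24$ of them, and $H$ is contiguous in $D_S$ because it is a union of components.
By \eqref{eq:mixing}, a component with $w\le n/12$ vertices has at most
\[
\frac{dw^2}{4n}+\frac{\lambda dw}2\le\frac{dw}{24}
\]
edges.
The small components therefore have at most $m/12$ edges in total, and $m/4\le|H|\le2m/3$.

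\emph{Counting.}
We have assigned to each $S$ a piece, and a contiguous set $H$ whose isomorphism type depends only on that piece.
At most $(2n)^{24}d^{2n}$ subsets of $E$ have a given such type: choose the image of one vertex in each component, and then follow spanning trees.
By Lemma~\ref{lem:contiguous} and a union bound over the pieces and these subsets,
\[
1\le|\Gamma|\,(2n)^{24}\bigl(4d^4\,2^{-d/20}\bigr)^n .
\]
For our $d$ we have $4d^42^{-d/20}<1/4$.
Hence $|\Gamma|\ge4^n/(2n)^{24}$, which is at least $2^n$ for all large $n$.
\end{proof}

\end{document}
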